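\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}\rule{6pt}{6pt}\bigskip}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Listing an Invertible Bloom Lookup Table:\\ A Proof by One Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the listing theorem of Goodrich
and Mitzenmacher: an invertible Bloom lookup table with $k$ hash functions,
at most $t$ keys, and more than $(c_k+\epsilon)t$ cells, where $c_k$ is the
2-core threshold constant, can be listed except with probability
$O(t^{-k+2})$. The proof examines the effect of adding one cell to a table
in which a few cells are unusable. This gives a linear recurrence that
yields both the sharp constant and the exponent. No differential equation,
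branching process, concentration inequality, or count of small cores is
needed. The same recurrence also proves their theorem on invalid keys,
with fewer hash functions.
\end{abstract}

\section{Introduction}

The invertible Bloom lookup table (IBLT) of Goodrich and
Mitzenmacher~\cite{gm} stores key-value pairs in an array of $m$ cells.
Each key is hashed to $k$ distinct cells, and each cell records how many
pairs it holds, along with the sums of their keys and of their values. A
cell holding a single pair therefore reveals that pair. The operation
{\sc listEntries} outputs such a pair, deletes it from all $k$ of its
cells, and repeats for as long as it can. It \emph{fails} if any pair is
left. If we view cells as vertices and keys as edges, this procedure is
known as \emph{peeling} a hypergraph, and what it leaves is the
\emph{2-core}.

The main theorem of~\cite{gm} says that listing at most $t$ keys fails
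with probability $O(t^{-k+2})$ when $m>(c_k+\epsilon)t$, where
\begin{equation}\label{eq:ck}
c_k^{-1}=\sup\left\{\alpha\in(0,1):\
1-\exp(-k\alpha z^{k-1})<z \mbox{ for all } z\in(0,1)\right\}.
\end{equation}
In this paper we derive that theorem directly from~(\ref{eq:ck}), assuming
nothing about cores of random hypergraphs.

\subsection{Related Work}

The proof in~\cite{gm} has two parts. A union bound over sets of edges
excludes small cores. Cores of linear size are excluded by citing the
analysis of peeling by differential equations~\cite{dn}, a method also
used in~\cite{lmss,psw}. The constant $c_k$ comes from this cited part.

Simpler treatments of large cores are known. Molloy~\cite{molloy} compares
a bounded number of peeling rounds with a branching process (see also
Riordan~\cite{riordan}). Janson and Luczak~\cite{jl}, working with graphs,
embed peeling in a continuous-time death process and apply the
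Glivenko--Cantelli theorem; Kim's Poisson cloning~\cite{kim} is in a similar
spirit. To reach the listing theorem by these routes, one must approximate
the process, bound the probability of a deviation by $O(t^{-k+2})$, and
then count small cores separately. The division into small and large
obstructions persists in recent work on variants of the
IBLT~\cite[Appendix~A]{kpw}. Jiang {\it et al.}~\cite{jmt} avoid it by
following the branching process to depth $\Theta(\log\log m)$ and treating
cycles in these neighborhoods directly, with a stated failure probability
of $o(1)$.

Our proof borrows several ideas. Adding one vertex to obtain a
self-consistency relation is the cavity method, which M\'ezard
{\it et al.}~\cite{mrz} related to 2-cores and Aizenman
{\it et al.}~\cite{ass} made into a rigorous tool for spin glasses. Paying
for correlations by the increment of a monotone quantity, as a few more
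variables are fixed, is the idea of the pinning lemmas of
Montanari~\cite{montanari} and Coja-Oghlan {\it et al.}~\cite{rank}. The
latter paper combines these two tools to find the rank of a sparse random
matrix, and is the closest to ours in method. Our recurrence also resembles
the ghost-field inequality of Aizenman and Barsky~\cite{ab} for
percolation. The witnesses below are a variant of stopping sets~\cite{di},
and the notion of a poisoned cell comes from~\cite{gm}. What we contribute
is the recurrence itself, which we have not seen elsewhere, and the
observation that it handles cores of all sizes at once.

\subsection{Our Results}

We prove the listing theorem for every fixed $k$ and $\epsilon$, and for
both of the hashing schemes proposed in~\cite{gm}. The proof uses only
linearity of expectation, the union bound, and textbook facts about the
Poisson distribution.

The idea is to pad the table with $ki$ \emph{poisoned} cells, which receive
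keys but may not be read. Let $a_i$ be the probability that a given
original cell cannot be emptied without reading it. We show that, for a
constant $\theta<1$,
\[
a_i\ \le\ \theta a_i+O\bigl((i/m)^{k-1}\bigr)+O(a_{i+1}-a_i).
\]
The first term comes from~(\ref{eq:ck}). The second is of the order of the
probability that some key in the given cell has its other $k-1$ cells
poisoned. The third pays for all the dependence among the cells of a key.
Solving the recurrence gives $a_0=O(m^{1-k})$, and a union bound over the
$m$ cells proves the theorem.

Since poisoned cells are already part of the argument, we also obtain the
second theorem of~\cite{gm}, on listing $n$ keys of which $n^{1-\beta}$ are
invalid. It holds for every $k>1+1/\beta$, where the original statement
takes $k=\lceil 1/\beta\rceil+4$.

\section{A Simple Analysis of the Invertible Bloom Lookup Table}

Fix $k\ge2$ and $\epsilon>0$, and suppose that the table holds $n\le t$
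keys in $m>(c_k+\epsilon)t$ cells. All constants depend only on $k$ and
$\epsilon$. Since $m>t$, our bounds are trivial for bounded $m$, so we
assume that $m$ is sufficiently large.

\subsection{Hashing and the Threshold}

As in~\cite{gm}, each key independently receives a uniformly random
\emph{admissible} set of $k$ cells. In the \emph{uniform} scheme, every set
of $k$ cells is admissible. In the \emph{split} scheme, the cells form $k$
subtables of equal size, and an admissible set has one cell in each. Let
$V_0$ be the set of $m$ cells, and let $K$ be the hypergraph on $V_0$ with
one edge per key. Our hypergraphs may have parallel edges, which count as
different edges.

Fix a constant $\lambda$ with $k/(c_k+\epsilon)<\lambda<k/c_k$, and put
\[
f(z)=1-\exp(-\lambda z^{k-1}).
\]
The threshold enters the proof through the following inequality. Its right
side is linear in $x$, which is why we will not need any random quantity to
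be concentrated.

\begin{lemma}\label{lem:f}
There are constants $\theta\in(0,1)$ and $C$ such that
$f(x+y)\le\theta x+Cy^{k-1}$ for all $x,y\ge0$.
\end{lemma}
\begin{proof}
By~(\ref{eq:ck}), there is an $\alpha>\lambda/k$ such that
$1-\exp(-k\alpha z^{k-1})\le z$ for all $z\in(0,1)$, and hence for all
$z\ge0$. Define $\theta\in(0,1)$ by $\lambda=k\alpha\theta^{2(k-1)}$.
Substituting $\theta^2z$ for $z$ gives $f(z)\le\theta^2z$. Now let $z=x+y$.
If $x\ge\theta z$, then $f(z)\le\theta x$. Otherwise $z\le y/(1-\theta)$,
and so $f(z)\le\lambda z^{k-1}\le\lambda(1-\theta)^{1-k}y^{k-1}$.
\end{proof}

\subsection{Blocked Cells}

Let $G$ be a hypergraph and $Q$ a set of cells, which we think of as
poisoned. A cell $w$ is \emph{blocked} if there is a set $S$ of edges of
$G$, called a \emph{witness}, such that
\begin{itemize}
\item $w$ lies in some edge of $S$, and
\item no cell outside $Q\cup\{w\}$ lies in exactly one edge of $S$.
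\end{itemize}
We write $B(G,Q)$ for the set of blocked cells. This set is
\emph{monotone}: it can only grow when $G$ or $Q$ grows, because a witness
remains a witness. If {\sc listEntries} fails, the remaining keys are a
witness for each of their cells, so $B(K,\emptyset)\ne\emptyset$.

\subsection{A Padded Table}

We first make the edges independent. Let $H_0$ be a hypergraph on $V_0$ in
which each admissible set occurs an independent Poisson number of times,
with a common mean $p$ chosen so that the expected number of edges is
$m/(c_k+\epsilon)$. Equivalently, $H_0$ consists of the first $N$ terms of
a sequence of independent random admissible sets, where $N$ is an
independent Poisson variable with mean $m/(c_k+\epsilon)>n$. Take $K$ to be
the first $n$ terms. The event $N\ge n$ is independent of $K$, implies
$K\subseteq H_0$, and has probability at least $1/3$ by the central limit
theorem. Hence, for each fixed $Q\subseteq V_0$,
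\begin{equation}\label{eq:poisson}
\Pr[B(K,Q)\ne\emptyset]\ \le\ 3\Pr[B(H_0,Q)\ne\emptyset]
\ \le\ 3\sum_{w\in V_0}\Pr[w\in B(H_0,Q)].
\end{equation}

Next we append new cells, $k$ at a time (one to each subtable, in the split
scheme). Let $P_i$ be the set of the first $ki$ new cells, and let
$V_i=V_0\cup P_i$. Every new admissible set also occurs an independent
Poisson number of times, with the same mean $p$. Let $H_i$ consist of the
edges contained in $V_i$, so that $H_0\subseteq H_1\subseteq\cdots$. In
either scheme, the expected degree of a cell in $H_i$ is at most
\[
\frac{k}{c_k+\epsilon}\left(1+\frac{ki}{m-k}\right)^{k-1}.
\]
Thus there is a constant $\delta>0$ such that the expected degree in
$H_{i+1}$ is at most $\lambda$ whenever $i\le\delta m$.

For $w\in V_0$ and $i\ge0$, define
\[
a_i=\Pr[w\in B(H_i,P_i)].
\]
By symmetry, this does not depend on $w$. Moreover, if $Q\subseteq V_i$ is
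a union of at most $i$ admissible sets, then
\begin{equation}\label{eq:sym}
\Pr[w\in B(H_i,Q)]\le a_i .
\end{equation}
Indeed, some permutation of $V_i$ that preserves admissibility, and hence
the distribution of $H_i$, fixes $w$ and carries $Q\setminus\{w\}$ into
$P_i$.

\subsection{Adding One Cell}

We now prove the recurrence, by asking how one further cell can come to be
blocked.

\begin{lemma}\label{lem:rec}
For $0\le i\le\delta m$,
\[
a_i\ \le\ \theta a_i+C(ki/m)^{k-1}+k\lambda(a_{i+1}-a_i).
\]
\end{lemma}
\begin{proof}
Pick a cell $v\in V_{i+1}\setminus V_i$, and let $G$ consist of the edges
contained in $V_i\cup\{v\}$. Suppose we delete one cell of $V_0$ (from the
subtable of $v$, in the split scheme), together with its edges. What
remains of $G$ is distributed as $H_i$, with $v$ in place of the deleted
cell. So monotonicity gives
\[
a_i\le\Pr[v\in B(G,P_i)].
\]
Let $\mathcal A$ be the family of admissible subsets of $V_i\cup\{v\}$ that
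contain $v$. By the choice of $\delta$, we have $p|\mathcal A|\le\lambda$.
Let $U=B(H_i,P_i)\cap V_0$, and note that $U$ is independent of the edges
through $v$.

Suppose that $v\in B(G,P_i)$. Take a witness $S$ and an edge $e\in S$
through $v$, and write $G-e$ for $G$ with this one edge removed. Every
$w\in e\cap V_0$ lies in a second edge of $S$, and removing $e$ from $S$
changes no degree outside $e$. So $S-e$ witnesses that
$w\in B(G-e,P_i\cup e)$. Either all these cells $w$ belong to $U$ or one of
them does not, so one of the following events occurs.
\begin{itemize}
\item[(I)] Some edge $e$ of $G$ through $v$ has
$e\setminus\{v\}\subseteq U\cup P_i$.
\item[(II)] Some edge $e$ of $G$ through $v$ contains a cell $w\in V_0$
with $w\in B(G-e,P_i\cup e)\setminus U$.
\end{itemize}

\emph{Event (I).} Let $W=V_i$ in the uniform scheme, and let $W$ be $V_i$
without the subtable of $v$ in the split scheme. For any $X\subseteq W$,
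the fraction of the sets in $\mathcal A$ that lie in $X\cup\{v\}$ is at
most $(|X|/|W|)^{k-1}$. (In the uniform scheme the fraction is
$\binom{|X|}{k-1}/\binom{|W|}{k-1}$. In the split scheme it is a product of
$k-1$ densities whose average is $|X|/|W|$.) Put
\[
x=\frac{|U\cap W|}{|W|},\qquad y=\frac{|P_i\cap W|}{|W|},
\]
so that $\E[x]\le a_i$ and $y\le ki/m$. Given $H_i$, the number of edges as
in (I) is Poisson with mean at most $\lambda(x+y)^{k-1}$. By
Lemma~\ref{lem:f},
\[
\Pr[\mathrm{I}]\ \le\ \E[f(x+y)]\ \le\ \theta a_i+C(ki/m)^{k-1}.
\]

\emph{Event (II).} We compute the expected number of pairs $(e,w)$ as in
(II). A Poisson variable $Z$ with mean $p$ satisfies
$j\Pr[Z=j]=p\Pr[Z=j-1]$, and hence $\E[Z\,g(Z-1)]=p\,\E[g(Z)]$ for bounded
$g$ (the simplest case of Mecke's formula). Apply this to the multiplicity
of each $e\in\mathcal A$, holding all other multiplicities, and therefore
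$U$, fixed. We obtain
\[
\Pr[\mathrm{II}]\ \le\ p\sum_{e\in\mathcal A}\ \sum_{w\in e\cap V_0}
\Pr[w\in B(G,P_i\cup e)\setminus U].
\]
By monotonicity,
\[
U\ \subseteq\ B(G,P_i\cup e)\ \subseteq\ B(H_{i+1},P_i\cup e).
\]
The cell $w$ lies in the first of these sets with probability exactly
$a_i$. It lies in the last with probability at most $a_{i+1}$,
by~(\ref{eq:sym}), since $P_i\cup e$ is a union of $i+1$ admissible sets.
Thus $a_{i+1}\ge a_i$, and each summand is at most $a_{i+1}-a_i$. There are
at most $k|\mathcal A|$ summands, so
$\Pr[\mathrm{II}]\le k\lambda(a_{i+1}-a_i)$. Adding the two bounds proves
the lemma.
\end{proof}

\subsection{Listing All Entries}

It remains to solve the recurrence. Collecting the terms in $a_i$ turns
Lemma~\ref{lem:rec} into
\[
a_i\le\rho\,a_{i+1}+D(i/m)^{k-1},
\qquad\mbox{where}\quad
\rho=\frac{k\lambda}{k\lambda+1-\theta}<1
\]
and $D$ is a constant. We take $D\ge\delta^{1-k}$, so that this inequality
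also holds for $i>\delta m$, where its right side is at least $1$. We may
then iterate it indefinitely. Since $\rho^ja_{i+j}\to0$ and
$i+j\le(i+1)(j+1)$, we get, uniformly in $i\ge0$,
\begin{equation}\label{eq:ai}
a_i\ \le\ D\sum_{j\ge0}\rho^j\left(\frac{i+j}{m}\right)^{k-1}
\ =\ O\left(\left(\frac{i+1}{m}\right)^{k-1}\right).
\end{equation}
The case $i=0$ gives the listing theorem~\cite[Theorem~1]{gm}.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $\epsilon>0$. In either hashing scheme, if an IBLT with
$m>(c_k+\epsilon)t$ cells holds $n\le t$ keys, then the probability that
{\sc listEntries} fails is $O(t^{-k+2})$.
\end{theorem}
\begin{proof}
Failure implies $B(K,\emptyset)\ne\emptyset$. By~(\ref{eq:poisson})
and~(\ref{eq:ai}), this has probability at most $3ma_0=O(m^{-k+2})$, and
$m>t$.
\end{proof}

\section{Adding Fault Tolerance to the Analysis}

Goodrich and Mitzenmacher also allow \emph{invalid} keys, such as a key
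inserted with two different values. Such a key poisons its $k$ cells, and
checksums keep {\sc listEntries} from reading a wrong pair out of them. As
in their analysis, we assume that no checksum gives a false match and that
the choice of invalid keys does not depend on the hash functions. Listing
now succeeds if it outputs every valid pair.

Suppose there are $r$ invalid keys. Condition on the set $Q$ of their
cells, which is a union of $r$ admissible sets, and let $K$ be the
hypergraph of the valid keys. When listing stops, no cell outside $Q$ holds
exactly one of the remaining valid keys. So failure implies
$B(K,Q)\ne\emptyset$. For each $w\in V_0$, monotonicity and~(\ref{eq:sym})
give
\[
\Pr[w\in B(H_0,Q)]\le\Pr[w\in B(H_r,Q)]\le a_r.
\]
By~(\ref{eq:poisson}), the failure probability is at most $3ma_r$.
Together with~(\ref{eq:ai}), this proves the following.

\begin{theorem}\label{thm:invalid}
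Fix $k\ge2$ and $\epsilon>0$. In either hashing scheme, if an IBLT with
$m>(c_k+\epsilon)t$ cells holds at most $t$ valid keys and $r$ invalid
keys, then {\sc listEntries} outputs every valid pair except with
probability $O\bigl((r+1)^{k-1}t^{-k+2}\bigr)$.
\end{theorem}

For $t=n$ and $r\le n^{1-\beta}$, with $0<\beta\le1$, the bound is
$O(n^{1-\beta(k-1)})$, which tends to zero whenever $k>1+1/\beta$. In
particular, for the value $k=\lceil1/\beta\rceil+4$
of~\cite[Theorem~2]{gm}, the failure probability is $O(n^{-3\beta})$.

\section{Conclusion and Future Work}

We have derived both listing guarantees for the IBLT from one recurrence
for the probability that a cell is blocked, without following the peeling
process over time. The argument does not address the known converse, that
listing usually fails above the threshold~\cite{molloy}, which is not part
of either theorem. It would be interesting to know whether a similar
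recurrence can handle irregular or spatially coupled tables, where there is
less symmetry to use.

\end{document}
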